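\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{cor}[theorem]{\sc Corollary}
\newtheorem{prop}[theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\sc Remark}

\def\PG{\mathrm{PG}}
\def\AG{\mathrm{AG}}
\def\PGL{\mathrm{PGL}}
\def\F{\mathbb{F}}
\def\Fq{\mathbb{F}_q}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\Hi{H_\infty}

\begin{document}

\title{Linear sections of Segre varieties and the Andr\'e-Bruck-Bose representation of arbitrary subgeometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Field reduction turns a $q$-subgeometry $B$ of $\PG(r,q^n)$ into a Segre variety, and the Andr\'e-Bruck-Bose representation of $B$ is the affine part of a linear section of that variety. For $r=1$ Lavrauw and Zanella showed that the section is a normal rational curve and found its order. Here the order is determined for every $r$ and every position of the hyperplane at infinity. A converse is proved as well: the varieties that represent subgeometries are characterised by their sections at infinity, with no restriction on $q$, $n$ or $r$ and no smoothness assumption. The case $r=2$ solves the problem of Rottey, Sheekey and Van de Voorde of characterising the representation of external subplanes.

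A.M.S. CLASSIFICATION: 51E20, 14N05, 14N20
\end{abstract}

\section{Introduction}

The algebraic closure of $\Fq$ is denoted by $K$. A \emph{variety} is an irreducible closed subset of some $\PG(N,K)$, and its \emph{order} is its degree. A \emph{$q$-subgeometry} of $\PG(r,q^n)$ is an image $B$ of $\PG(r,q)$ under a projectivity. The field reduction map to $\PG(rn+n-1,q)$ is denoted by $\cF$; the subspaces $\cF(P)$, $P\in B$, make up a Segre variety $\cS_{n-1,r,q}$. If $\Theta$ is a hyperplane of $\PG(r,q^n)$ and $\cH$ is an $rn$-subspace containing $\cF(\Theta)$, then $\varphi(P)=\cF(P)\cap\cH$ is a point for each $P\notin\Theta$. The map $\varphi$ is the \emph{Andr\'e-Bruck-Bose representation}, with $\Theta$ at infinity.

For $r=1$ and $\Theta\notin B$, Lavrauw and Zanella \cite[Theorem 3.3]{LZ} proved that $\cH\cap\cS_{n-1,1,q}$ is a normal rational curve of order $\min\{q,[\Theta:B]\}$, where $[\Theta:B]$ is the degree of $\Theta$ over $B$. They used this to sharpen the description of sublines and tangent subplanes in \cite{BJ12}. Rottey, Sheekey and Van de Voorde \cite{RSV} then characterised the representations of, among others, external $q$-sublines (for $q\ge n$), tangent $q$-subplanes and secant $q^k$-subplanes. They noted that an external $q$-subplane yields a projection of a Veronese variety, and left open the characterisation of the projections that occur \cite[Remark 4]{RSV}. For $n=3$, Barwick and Jackson \cite{BJ19} showed that an external subplane yields an intersection of nine quadrics.

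Section \ref{sec:2} deals with the reciprocal graph of a family of hyperplanes, a variety known from matroid theory \cite{HK,FSW}. In Section \ref{sec:3} the section of $\cS_{n-1,r,q}$ by $\cH$ is identified with such a graph, which extends the theorem of Lavrauw and Zanella to every $r$ (Theorem \ref{thm:order}). Once this identification is made, the order follows from results of Proudfoot and Speyer \cite{PS}; it can also be deduced from the multidegree found by Huh and Katz \cite{HK}. Most of the work lies in the converse, which is prepared in Section \ref{sec:4}. Section \ref{sec:5} contains the characterisation in every dimension (Theorem \ref{thm:char}), and a simpler form for subplanes which answers the question in \cite{RSV} (Theorem \ref{thm:planes}). Corollary \ref{cor:all} carries both over to all degrees and all subfields. The facts on singular surfaces used in the proofs are stated in an appendix.

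\section{The reciprocal graph of a family of hyperplanes}\label{sec:2}

Let $r,h\geq1$, and let $\Theta_0,\ldots,\Theta_{h-1}$ be distinct hyperplanes of $\PG(r,K)$, with equations $\ell_i=0$. A \emph{flat} is a non-empty intersection of one or more of them. For a flat $F$ put $I(F)=\{i\mid F\subseteq\Theta_i\}$, and let $F^\circ$ be the set of points of $F$ lying in no smaller flat. The M\"obius number of $F$ is
\[
\mu(F)=\sum(-1)^{|J|},
\]
the sum being taken over all $J\subseteq I(F)$ with $\bigcap_{j\in J}\Theta_j=F$. For two flats, $F\prec G$ means that $F\subset G$ and $\dim G=\dim F+1$.

Let $R_F^\circ$ be the set of points $y\in\PG(h-1,K)$ such that, for some vector $v$, one has $y_i=1/\ell_i(v)$ for $i\in I(F)$ and $y_i=0$ otherwise. Its closure is denoted by $R_F$.

\begin{prop}[{\cite[Lemma 2, Proposition 5]{PS}}]\label{prop:PS}
The variety $R_F$ has dimension $r-1-\dim F$ and order $|\mu(F)|$. It is the disjoint union of the sets $R_G^\circ$, where $G$ runs over the flats containing $F$.
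\end{prop}

In \cite{PS} the number $|\mu(F)|$ appears as the value of the Tutte polynomial at $(1,0)$, and the last remark there notes that these results hold over any field.

Embed $\PG(r,K)\times\PG(h-1,K)$ as a Segre variety by
\[
(x,y)\mapsto(X_0,\ldots,X_{h-1})=(y_0x,\ldots,y_{h-1}x).
\]
Let $\cP$ be the $rh$-subspace $\ell_0(X_0)=\cdots=\ell_{h-1}(X_{h-1})$, let $t$ be the common value of these forms, and let $\Hi$ be the hyperplane $t=0$ of $\cP$. The points of the Segre variety in $\cP\setminus\Hi$ are precisely
\begin{equation}\label{eq:graph}
\left(\frac{x}{\ell_0(x)},\ldots,\frac{x}{\ell_{h-1}(x)}\right),\qquad x\notin\Theta_0\cup\cdots\cup\Theta_{h-1}.
\end{equation}
The closure $V$ of this set is the \emph{reciprocal graph}, in the terminology of \cite{FSW}. It is a variety of dimension $r$. For every flat put $Y_F=F\times R_F$, a variety of dimension $r-1$. The notation $V\cdot\Hi$ stands for the sum of the components of $V\cap\Hi$, counted with their intersection multiplicities.

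\begin{lemma}\label{lem:graph}
The reciprocal graph $V$ spans $\cP$ and has the following properties.
\begin{itemize}
\item[(i)] $V\cdot\Hi=\sum_FY_F$. The pull-back of $\Theta_i$ under $(x,y)\mapsto x$ is $\sum_{F\subseteq\Theta_i}Y_F$.
\item[(ii)] Outside a closed set of dimension at most $r-3$, the varieties $V$ and $Y_F$ are smooth, and each point of $V\cap\Hi$ lies on either one or two of the $Y_F$. In the second case these are $Y_F$ and $Y_G$ with $F\prec G$, and they meet transversally along $F\times R_G$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that a linear form $\sum m_i(X_i)$ vanishes on $V$, so that $\sum m_i/\ell_i=0$. Since the $\Theta_i$ are distinct, $m_i=c_i\ell_i$ for constants $c_i$ with sum zero. Hence the form vanishes on $\cP$.

Let $(x,y)\in V\cap\Hi$. Then $\ell_i(x)y_i=0$ for all $i$. So $x\in F^\circ$ for some flat $F$, and $y_i=0$ for $i\notin I(F)$. The projection onto the coordinates in $I(F)$ is defined at $y$, fixes it, and maps every point $(1/\ell_i(v))_{0\le i<h}$ into $R_F$. Thus $y\in R_F$. By Proposition \ref{prop:PS}, $(x,y)\in F^\circ\times R_G^\circ$ for a flat $G\supseteq F$. This set has dimension $r-1-(\dim G-\dim F)$, and its points lie on $Y_E$ exactly when $F\subseteq E\subseteq G$. It therefore suffices to give local coordinates at these points when $G=F$ and when $F\prec G$. Flats are now regarded as vector subspaces, and $a$ ranges over an affine hyperplane of $F$ which misses $0$ and contains a vector representing the given point of $F^\circ$.

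Let $G=F$. Fix $i_0\in I(F)$ and a complement $N$ of $F$, and put $x=a+sv$, where $v\in N$ and $\ell_{i_0}(v)=1$. The corresponding point of $V$ has
\[
y_i=\frac1{\ell_i(v)}\quad(i\in I(F)),\qquad y_k=\frac{s}{\ell_k(x)}\quad(k\notin I(F)),\qquad t=s.
\]
These formulas remain regular at $s=0$, where they yield the points of $F^\circ\times R_F^\circ$. Conversely, $a$ and $s$ are regular functions of $x$, and $v$ is recovered linearly from the values $\ell_i(v)=y_{i_0}/y_i$. So $(a,s,v)$ are local coordinates on $V$, in which $Y_F$ has equation $s=0$. Since $t=s$, and $\ell_i(x)=s\ell_i(v)$ for $i\in I(F)$, this proves \textit{(i)}.

Let $F\prec G$. Fix $i_0\in I(G)$, $j_0\in I(F)\setminus I(G)$, a vector $e\in G$ with $\ell_{j_0}(e)=1$, and a complement $N$ of $G$ contained in $\ker\ell_{j_0}$. Put $x=a+s(e+uv)$, where $v\in N$ and $\ell_{i_0}(v)=1$. Then
\[
y_i=\frac1{\ell_i(v)},\qquad y_j=\frac{u}{\ell_j(e+uv)},\qquad y_k=\frac{su}{\ell_k(x)},\qquad t=su,
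\]
for $i\in I(G)$, $j\in I(F)\setminus I(G)$ and $k\notin I(F)$. The points of $F^\circ\times R_G^\circ$ arise for $s=u=0$. Now $a,s,v$ are recovered as before, and $u=y_{j_0}/y_{i_0}$. So $(a,s,u,v)$ are local coordinates, in which $Y_F$ and $Y_G$ have equations $s=0$ and $u=0$. This proves \textit{(ii)}.
\end{proof}

\section{The order of the sections of $\cS_{n-1,r,q}$}\label{sec:3}

Let $B$ be a $q$-subgeometry and $\Theta$ a hyperplane of $\PG(r,q^n)$. Choose coordinates in which $B=\PG(r,q)$, and an equation $\ell=0$ of $\Theta$ having one coefficient equal to $1$. Raising the coefficients of $\ell$ to the power $q^i$ gives a form $\ell_i$. The hyperplanes $\ell_i=0$ are the \emph{conjugates} of $\Theta$ over $B$, and their number is the \emph{degree} $[\Theta:B]$. It equals the degree over $\Fq$ of the field generated by the coefficients of $\ell$, so for $r=1$ it is the degree defined in \cite{LZ}.

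Let $\cH$ be an $rn$-subspace containing $\cF(\Theta)$. Extend $\cH$, $\cF(\Theta)$ and the Segre variety of $B$ to $K$, and let $V(B)$ be the closure of the set of points of the Segre variety which lie in $\cH$ but not in $\cF(\Theta)$. It is defined over $\Fq$, and its $\Fq$-points outside $\cF(\Theta)$ form the set
\[
\Phi=(\cH\cap\cS_{n-1,r,q})\setminus\cF(\Theta)=\varphi(B\setminus\Theta).
\]

\begin{theorem}\label{thm:order}
Let $h=[\Theta:B]$. For every choice of $\cH$, the set $V(B)$ is projectively equivalent over $K$ to the reciprocal graph of the conjugates of $\Theta$. It is a variety of dimension $r$, it spans an $rh$-subspace, and its order is
\begin{equation}\label{eq:order}
\delta=\sum_F\binom{r-1}{\dim F}\,|\mu(F)|,
\end{equation}
where $F$ runs over the flats of the conjugates. If $q\ge h$, then $\Phi$ spans the same subspace as $V(B)$. If $q\geq h\delta$, then $V(B)$ is the only variety of dimension $r$ and order at most $\delta$ containing $\Phi$.
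\end{theorem}
\begin{proof}
The vectors of $\cH$ are the $w\in\F_{q^n}^{r+1}$ with $\ell(w)\in\Fq\theta$, for some $\theta\neq0$. Multiplication by $\theta^{-1}$ preserves the Segre variety and $\cF(\Theta)$, so assume $\theta=1$. The map $w\mapsto(w,w^q,\ldots,w^{q^{n-1}})$, with powers taken coordinatewise, identifies $\F_{q^n}^{r+1}\otimes_{\Fq}K$ with $(K^{r+1})^n$. The Segre variety becomes the set of points $(y_0x,\ldots,y_{n-1}x)$. The subspace $\cH$ is given by $\ell_0(X_0)=\cdots=\ell_{n-1}(X_{n-1})$, and $\cF(\Theta)$ by the vanishing of this common value. Hence $V(B)$ is the closure of the set of points $(x/\ell_i(x))_{0\le i<n}$. Since $\ell_{i+h}=\ell_i$, this is (\ref{eq:graph}) with every block repeated $n/h$ times.

The Segre product of two varieties of dimensions $a,b$ and orders $d,d'$ has order $\binom{a+b}{a}dd'$. So (\ref{eq:order}) follows from Lemma \ref{lem:graph} \textit{(i)} and Proposition \ref{prop:PS}.

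The last two assertions are clear for $h=1$, when $V(B)$ is a subspace. For $h\ge2$ the variety is parametrised by the forms $x\prod_{j\ne i}\ell_j(x)$ of degree $h$, where $0\le i,j<h$, and these vanish on $B\cap\Theta$. A form of degree $e\ge1$ vanishing on $\Phi$ therefore pulls back to a form of degree $eh$ vanishing on all of $\PG(r,q)$. If $eh\le q$, the latter form is zero, so the former vanishes on $V(B)$. Apply this with $e=1$ and with $e=\delta$, recalling that a variety of order at most $\delta$ is the common zero set of forms of degree $\delta$.
\end{proof}

For $r=1$ the flats are $h$ points, so $V(B)$ is a normal rational curve of order $h$ over $K$. Its $q+1$ rational points are independent when $q\le h$. This gives the order $\min\{q,h\}$ of the finite curve in \cite[Theorem 3.3]{LZ}.

\begin{cor}\label{cor:order}
Let $r=2$. For each point $P$ lying on at least two conjugates of the line $\Theta$, let $m_P$ be the number of conjugates through it. Then the surface $V(B)$ has order
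\[
h+\sum_P(m_P-1)=\binom{h+1}2-\sum_P\binom{m_P-1}2 .
\]
The subplane $B$ is secant, tangent or external to $\Theta$ according as the number of such points is zero, one or more.
\end{cor}
\begin{proof}
One has $\mu(P)=m_P-1$ and $\sum_P\binom{m_P}2=\binom h2$. The intersection of all conjugates is defined over $\Fq$, so it is the span of $B\cap\Theta$.
\end{proof}

\begin{remark}
A tangent subplane gives order $2h-1$, in agreement with the ruled surface of \cite[Theorem 4.3]{LZ}. For external subplanes the order is not a function of $h$. If $\ell=x_0+\xi x_1+\xi^2x_2$, with $\xi$ of degree $h\ge3$, then no three conjugates are concurrent and the order is $\binom{h+1}2$; this is $21$ for $h=6$. If $\ell=x_0+\omega x_1+\xi x_2$, with $\omega$ of degree two and $\xi$ of degree three, then again $h=6$, but there are two triple points and the order is $19$.
\end{remark}

\begin{remark}
For $r\ge2$ and $q<h$ the span of the finite set $\Phi$ is not determined here. The value $\min\{|\Phi|-1,rh\}$ for its dimension, suggested by the case $r=1$, can fail however large $h$ is. Indeed, let $\ell=x_0+\xi x_1+\xi^2x_2$, and let $M$ be the $\Fq$-span of the elements $1/(\xi-a)$, $a\in\Fq$. By partial fractions, the $\binom q2$ points with $\ell(x)=(\xi-a)(\xi-b)$, $a\ne b$, have their affine coordinates $(x_1,x_2)/\ell(x)$ in $M\times M$. They are therefore dependent for $q\ge7$.
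\end{remark}

\section{Varieties containing the director spaces}\label{sec:4}

In this section $n\ge2$, and $\PG(rn,K)$ has coordinates $(t,Z_0,\ldots,Z_{n-1})$ with $Z_i\in K^r$. The hyperplane $t=0$ is $\Hi$, and $z_i=Z_i/t$ are affine coordinates. The \emph{director space} $\Pi_i$ is the $(r-1)$-subspace of $\Hi$ on which $Z_j=0$ for all $j\ne i$.

Take $h=n$ in Section \ref{sec:2}, and complete each $\ell_i$ to a system of coordinates $(\ell_i,Z_i)$ on the $i$-th block. This identifies $\cP$ with $\PG(rn,K)$, and $Y_{\Theta_i}$ with $\Pi_i$. Any sum $\sum_FY_F$ obtained in this way, from any $n$ distinct hyperplanes and any such coordinates, is called a \emph{star}.

An $r$-dimensional variety $W\not\subseteq\Hi$ is called \emph{special} if it contains all director spaces and $W\cdot\Hi$ has no multiple component. In this case, at a general point of any component $Y$ of $W\cap\Hi$ the variety $W$ is smooth and $t$ has a simple zero. So exactly one prime divisor $\tilde Y$ of the normalisation $\tilde W$ lies over $Y$, and $\tilde Y\to Y$ is finite and birational. It is an isomorphism if $Y$ is smooth.

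Let $\cL(W)$ be the space of rational functions on $\tilde W$ with at most simple poles along the divisors $\tilde Y$, and no other poles. For $f\in\cL(W)$ the product $tf$ is a regular section of the pull-back of $\mathcal O(1)$. The variety $W$ is called \emph{linearly normal} if $\cL(W)$ is spanned by $1$ and the affine coordinates. This is the classical meaning of the word ``normal'' in ``normal rational curve''.

\begin{lemma}\label{lem:poles}
Let $W$ be special.
\begin{itemize}
\item[(i)] Each $z_i:W\setminus\Hi\to K^r$ has dense image, and has no pole along $\Pi_j$ for $j\neq i$.
\item[(ii)] If every $f\in\cL(W)$ without poles along the director spaces is constant, then $W$ is linearly normal.
\end{itemize}
\end{lemma}
\begin{proof}
\textit{(i)} If a non-zero polynomial in $z_i$ vanished on $W$, its leading form would vanish on $\Pi_i$, which is impossible. The second claim holds because $Z_i$ vanishes on $\Pi_j$.

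\textit{(ii)} Let $f\in\cL(W)$. Since $\tilde\Pi_i\cong\Pi_i$, the restriction of $tf$ to $\tilde\Pi_i$ is a linear form $a_i(Z_i)$. Then $f-\sum a_i(z_i)$ has no pole along any director space, so it is constant.
\end{proof}

\begin{lemma}\label{lem:proj}
Let $W$ be special and linearly normal. Assume that
\begin{equation}\label{eq:pair}
\lambda(Z_0)\,Z_1=0\ \text{ on }W\cap\Hi,\quad\text{for some linear form }\lambda\ne0 .
\end{equation}
Then there is a projectivity $g$ of $\PG(r,K)\supset K^r$ such that $z_1=g(z_0)$ on $W$.
\end{lemma}
\begin{proof}
By (\ref{eq:pair}), the coordinates of $\lambda(z_0)z_1=\lambda(Z_0)Z_1/t^2$ belong to $\cL(W)$. They have no pole along $\Pi_j$ for $j\ge2$. Linear normality then gives
\[
\lambda(z_0)z_1=M_0z_0+M_1z_1+c
\]
for constant matrices $M_0,M_1$ and a vector $c$. Multiply by $t$ and restrict to $\Pi_1$, along which $z_0$ has no pole. This shows that $M_1Z_1$ is a multiple of $Z_1$ for general $Z_1$, so $M_1$ is a scalar $b$. Therefore
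\[
z_1=\frac{M_0z_0+c}{\lambda(z_0)-b}.
\]
The denominator is non-zero because $z_0$ has dense image, and the transformation is invertible because $z_1$ has dense image.
\end{proof}

The next two propositions deduce linear normality from the section at infinity alone. The difficulty is that $W$ may be singular, so components of $W\cap\Hi$ which meet might be separated on $\tilde W$. Intersection numbers on normal surfaces are understood as in the appendix.

\begin{prop}\label{prop:surface}
Let $r=2$ and let $W$ be special. Call \emph{transversal curves} the components of $W\cap\Hi$ other than the director lines, and assume that
\begin{itemize}
\item[(T1)] the number of director lines met by a transversal curve exceeds its order;
\item[(T2)] any two director lines are both met by at most one transversal curve.
\end{itemize}
Then $W$ is linearly normal and satisfies (\ref{eq:pair}).
\end{prop}
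\begin{proof}
Let $C$ be a transversal curve of order $e$. Let $I(C)$ be the set of those $i$ for which $C$ meets $\Pi_i$, and choose $p_i\in C\cap\Pi_i$. The points $p_i$ are independent, and $C$ spans at most an $e$-subspace. By (T1), $|I(C)|=e+1$ and $C$ is a normal rational curve in the span of the $p_i$. In particular $C$ is smooth, $C\cap\Pi_i=\{p_i\}$ for $i\in I(C)$, and $Z_i$ vanishes on $C$ exactly when $i\notin I(C)$.

By (T2), at most one transversal curve has $0,1\in I(C)$. A form $\lambda$ vanishing at its point $p_0$ satisfies (\ref{eq:pair}). If there is no such curve, any $\lambda$ does.

Fix $i$. A general polynomial of degree one in $z_i$ has polar divisor
\[
D=\tilde\Pi_i+\sum_{C:\ i\in I(C)}\tilde C ,
\]
and its divisor of zeros has no component at infinity. By Lemma \ref{lem:poles} \textit{(i)} the general fibre of $z_i$ is finite and non-empty. So the divisors of zeros of two such polynomials meet, and have no common component. Both are linearly equivalent to $D$. Hence $D^2>0$, and $D$ has non-negative intersection with every curve. By Lemma \ref{lem:connected}, $D$ is connected.

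By (T2), two transversal curves occurring in $D$ have only the index $i$ in common, so they can meet only on $\Pi_i$. Thus each $\tilde C$ in $D$ can meet the other components of $D$ only at its unique point $\tilde p$ over $\Pi_i$. If $\tilde p\notin\tilde\Pi_i$, the components of $D$ through $\tilde p$ would be disjoint from the remaining ones. Therefore $\tilde C$ meets $\tilde\Pi_i$ whenever $i\in I(C)$.

Now let $f\in\cL(W)$ have no pole along the director lines. Then $tf$ vanishes on every $\tilde\Pi_i$, hence at $e+1$ points of $\tilde C$. Since $\mathcal O(1)$ has degree $e$ on $\tilde C$, the section $tf$ vanishes on $\tilde C$. So $f$ has no poles and is constant, and Lemma \ref{lem:poles} \textit{(ii)} applies.
\end{proof}

\begin{prop}\label{prop:star}
Let $W\not\subseteq\Hi$ be an $r$-dimensional variety such that $W\cdot\Hi$ is a star. Then $W$ is special and linearly normal, and satisfies (\ref{eq:pair}).
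\end{prop}
\begin{proof}
Let $V$ be a reciprocal graph with $V\cdot\Hi=W\cdot\Hi=\sum Y_F$. Clearly $W$ is special. On $V\cap\Hi$ one has $\ell_1(X_0)X_1=y_0\ell_1(x)y_1x=0$, and $\ell_1$ is non-zero on $\ker\ell_0$. This gives (\ref{eq:pair}). Let $f\in\cL(W)$ have no pole along the director spaces. It must be shown that $f$ has no pole at all. For $r=1$ the star has no other component, so assume $r\ge2$.

\textit{Step 1: the components are not separated.} Let $\Lambda$ be a general subspace of codimension $r-2$. By Bertini's theorems \cite{Jo} and Lemma \ref{lem:graph} \textit{(ii)}, the sections $V\cap\Lambda$ and $W\cap\Lambda$ are irreducible surfaces, the first of which is smooth, and the $C_F=Y_F\cap\Lambda$ are smooth irreducible curves. Two of these curves meet only if their flats are related by $\prec$, and then transversally. Let $d_F$ be the order of $C_F$, and put $N_{FG}=|C_F\cap C_G|$.

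Let $S$ be the normalisation of $W\cap\Lambda$. At a general point of $C_F$, both $W$ and $W\cap\Lambda$ are smooth and $t$ has a simple zero. Hence $S$ maps to $\tilde W$, and the divisor of $t$ on $S$ is $\sum\tilde C_F$ with $\tilde C_F\cong C_F$. For $F\prec G$ put $e_{FG}=\tilde C_F\cdot\tilde C_G$.

Let $p\in\tilde C_F\cap\tilde C_G$. Near the image of $p$ there is a regular function $w$ on the ambient space which vanishes on $C_F$ and has a simple zero on $C_G$. By (M2), $(\tilde C_F\cdot\tilde C_G)_p\le(\operatorname{div}w\cdot\tilde C_G)_p=1$. Therefore
\begin{equation}\label{eq:ineq}
e_{FG}\le|\tilde C_F\cap\tilde C_G|\le N_{FG}.
\end{equation}

For $c\in\mathbb R^n$ put $c_F=\sum_{i\in I(F)}c_i$. Since $\tilde C_F\cdot\sum_G\tilde C_G=d_F$, the self-intersections can be eliminated, giving
\[
\Big(\sum_Fc_F\tilde C_F\Big)^2=\sum_Fd_Fc_F^2-\sum_{F\prec G}e_{FG}(c_F-c_G)^2 .
\]
The same identity holds on $V\cap\Lambda$ with $N_{FG}$ in place of $e_{FG}$. On that surface, by Lemma \ref{lem:graph} \textit{(i)}, $\sum c_FC_F$ is the pull-back of $\sum c_i\Theta_i$. Its square is $\kappa(\sum c_i)^2$, where $\kappa>0$ is the order of the birational image of $V\cap\Lambda$ in $\PG(r,K)$. Subtracting the two identities yields
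\begin{equation}\label{eq:hodge}
\Big(\sum_Fc_F\tilde C_F\Big)^2=\kappa\Big(\sum_ic_i\Big)^2+\sum_{F\prec G}(N_{FG}-e_{FG})(c_F-c_G)^2 .
\end{equation}
The set $I(F)\setminus I(G)$ is non-empty and does not contain all indices, so the linear forms $c_F-c_G$ and $\sum c_i$ are independent. If some $e_{FG}$ were smaller than $N_{FG}$, the form (\ref{eq:hodge}) would be positive definite on a two-dimensional space, contrary to (M3). So equality holds in (\ref{eq:ineq}): every point of $C_F\cap C_G$ lifts to a point of $\tilde C_F\cap\tilde C_G$.

\textit{Step 2: $f$ has no pole.} Otherwise let $F$ be a maximal flat such that $f$ has a pole along $Y_F$. It is not a hyperplane, so $m=|I(F)|\ge2$. The section $tf$ induces a non-zero section $\tau$ on the normalisation $\hat Y$ of $Y_F$.

Let $F\prec G$. The variety $Y_F$ is smooth at a general point of $F\times R_G$, so a single prime divisor $E_G$ of $\hat Y$ lies over $F\times R_G$. By maximality $tf$ vanishes on $\tilde Y_G$. By Step 1, $\tau$ then vanishes at the points of $E_G$ over $(F\times R_G)\cap\Lambda$. Since $\dim E_G=r-2$ and $\Lambda$ is general, $\tau$ vanishes on $E_G$. The zero set of $\prod_{i\in I(F)}y_i$ on $\hat Y$ has pure codimension one, so by Proposition \ref{prop:PS} it is the union of the $E_G$. Hence $\tau$ vanishes on this zero set.

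Take a general point $(a,y)$ of $Y_F$, with $y_i=1/\ell_i(v_0)$ for $i\in I(F)$. Choose a line through $v_0$ meeting the hyperplanes $\Theta_i$, $i\in I(F)$, in $m$ distinct points. On this line the formula
\[
v\mapsto\Big(a,\ \Big(\prod_{j\in I(F)\setminus\{i\}}\ell_j(v)\Big)_{i\in I(F)}\Big)
\]
defines a morphism to $Y_F$ by forms of degree $m-1$. It passes through the smooth point $(a,y)$, so it lifts to $\hat Y$. The $m$ intersection points are mapped into the zero set of $\prod y_i$. Thus $\tau$ pulls back to a binary form of degree $m-1$ with $m$ zeros, and so vanishes at $(a,y)$. This contradicts $\tau\neq0$.
\end{proof}

\section{Andr\'e-Bruck-Bose representation}\label{sec:5}

Now $\Theta$ and $\cH$ are fixed and $B$ varies. Choose coordinates such that $\PG(r,q^n)\setminus\Theta=\F_{q^n}^r$. As in \cite{RSV}, identify the extension of $\cH$ with the space of Section \ref{sec:4} by
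\[
\varphi(z)=(z,z^q,\ldots,z^{q^{n-1}}).
\]
The $\Pi_i$ are then the usual director spaces of the Desarguesian spread at infinity. A variety is defined over $\Fq$ when it is invariant under
\[
\sigma(z_0,\ldots,z_{n-1})=(z_{n-1}^q,z_0^q,\ldots,z_{n-2}^q).
\]
For a projectivity $A$, let $A^{(i)}$ be obtained by raising the entries of its matrix to the power $q^i$. If $B=A(\PG(r,q))$, the proof of Theorem \ref{thm:order} shows that $V(B)$ has the parametrisation
\begin{equation}\label{eq:param}
z_i=A^{(i)}(x),\qquad i=0,\ldots,n-1,\quad x\in\PG(r,K).
\end{equation}

\begin{theorem}\label{thm:char}
Let $q$ be any prime power, $r\ge1$ and $n\ge2$. Let $W\not\subseteq\Hi$ be an $r$-dimensional variety in $\PG(rn,K)$ defined over $\Fq$. The following are equivalent.
\begin{itemize}
\item[(i)] $W=V(B)$ for a $q$-subgeometry $B$ of $\PG(r,q^n)$ with $[\Theta:B]=n$.
\item[(ii)] $W\cdot\Hi$ is a star.
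\item[(iii)] $W$ is special and linearly normal, and satisfies (\ref{eq:pair}).
\end{itemize}
In this case $B$ is unique, and $\varphi(B\setminus\Theta)$ is the set of affine $\Fq$-points of $W$.
\end{theorem}
\begin{proof}
If \textit{(i)} holds, then (\ref{eq:param}) describes the reciprocal graph of the $n$ conjugates of $\Theta$, and \textit{(ii)} follows from Lemma \ref{lem:graph}. By Proposition \ref{prop:star}, \textit{(ii)} implies \textit{(iii)}.

Assume \textit{(iii)}. By Lemma \ref{lem:proj}, $z_1=g(z_0)$ on $W$. Applying $\sigma$ repeatedly gives $z_{i+1}=g^{(i)}(z_i)$, with subscripts modulo $n$. Since $z_0$ has dense image,
\[
g^{(n-1)}\cdots g^{(1)}g=1 .
\]
By Lang's theorem \cite{La}, the map $A\mapsto A^{(1)}A^{-1}$ is surjective on $\PGL(r+1,K)$. Write $g=A^{(1)}A^{-1}$. The last equation becomes $A^{(n)}=A$, so $A\in\PGL(r+1,q^n)$. With $x=A^{-1}(z_0)$, the relations (\ref{eq:param}) hold on $W$. So $W\subseteq V(B)$ for $B=A(\PG(r,q))$, and equality follows by comparing dimensions. Since $W$ contains the director spaces and an affine point, it spans $\PG(rn,K)$. Thus $[\Theta:B]=n$ by Theorem \ref{thm:order}.

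Finally, $W$ determines $g$, and $B$ is the set of points $P$ with $P^q=g(P)$.
\end{proof}

For planes no auxiliary family of hyperplanes is needed in the statement.

\begin{theorem}\label{thm:planes}
Let $q$ be any prime power and $n\ge2$. The map $B\mapsto V(B)$ is a bijection from the $q$-subplanes of $\PG(2,q^n)$ with $[\Theta:B]=n$ onto the surfaces $W\not\subseteq\Hi$ of $\PG(2n,K)$, irreducible and defined over $\Fq$, such that
\begin{itemize}
\item[(i)] $W\cdot\Hi$ consists of the $n$ director lines and further irreducible curves $C_1,\ldots,C_s$, all with multiplicity one;
\item[(ii)] the number of director lines met by each $C_j$ exceeds its order;
\item[(iii)] any two director lines are both met by at most one $C_j$.
\end{itemize}
The subplane is tangent to $\Theta$ if $s=1$, and external otherwise.
\end{theorem}
\begin{proof}
For $W=V(B)$ the curves $C_j$ are the $Y_P$, with $P$ as in Corollary \ref{cor:order}. The curve $Y_P$ has order $m_P-1$, and it meets $\Pi_i$ exactly when $P\in\Theta_i$. So \textit{(i)}--\textit{(iii)} hold. The converse follows from Proposition \ref{prop:surface} and Theorem \ref{thm:char}. The last assertion is in Corollary \ref{cor:order}.
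\end{proof}

\begin{remark}
Condition \textit{(iii)} cannot be omitted. Let $C$ be the affine part of $V(b)$, for a $q$-subline $b$ of $\PG(1,q^n)$ over which the point at infinity has degree $n$. The closure of $C\times C$ has order $n^2$. Its section at infinity consists of the director lines and two lines joining each pair of them, so \textit{(i)} and \textit{(ii)} hold. But it has $(q+1)^2$ affine $\Fq$-points, too many for a subplane.
\end{remark}

\begin{cor}
The $q$-subplanes of $\PG(2,q^3)$ external to the line at infinity correspond bijectively to the smooth del Pezzo surfaces of order six in $\PG(6,K)$ which are defined over $\Fq$ and contain the three director lines.
\end{cor}
\begin{proof}
For an external subplane the conjugates of $\Theta$ form a triangle. Then $V(B)$ is the image of the plane under the cubics through its vertices, that is, a smooth del Pezzo sextic. Conversely, the lines on such a surface form a hexagon. The director lines are pairwise skew, so they are alternate sides. Each of the other three sides joins two director lines, and so lies in $\Hi$. The order being six, the hexagon is the whole section at infinity, and Theorem \ref{thm:planes} applies with $s=3$.
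\end{proof}

It remains to treat smaller degrees and larger subfields. For $m\mid n$, an \emph{$m$-form} of $\F_{q^n}^r$ is a set $p+\F_{q^m}e_1+\cdots+\F_{q^m}e_r$, where $e_1,\ldots,e_r$ is a basis over $\F_{q^n}$. In the representation it is an affine $rm$-subspace. If $m=kh$, it is a copy of $\AG(r,q^{kh})$, and so it can be regarded as $\AG(rh,q^k)$ with its own $h$ director spaces. The degree of $\Theta$ over a $q^k$-subgeometry is defined as in Section \ref{sec:3}, with $q^k$ in place of $q$.

\begin{cor}\label{cor:all}
Let $kh$ divide $n$. A set $\Phi$ of affine points represents a $q^k$-subgeometry $B$ of $\PG(r,q^n)$ with $[\Theta:B]=h$ if, and only if, one of the following holds.
\begin{itemize}
\item[(i)] $h=1$ and $\Phi$ is a $k$-form.
\item[(ii)] $h\ge2$, and in some $kh$-form $\Phi$ is the set of affine $\F_{q^k}$-points of a variety as in Theorem \ref{thm:char} (for $r=2$, as in Theorem \ref{thm:planes}), with $(q^k,h)$ in place of $(q,n)$.
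\end{itemize}
In $\AG(rn,q)$ the set $\Phi$ consists of the affine $\Fq$-points of a variety of dimension $rk$ and order $\delta^k$, where $\delta$ is given by (\ref{eq:order}).
\end{cor}
\begin{proof}
The $kh$-forms are the affine parts of the $q^{kh}$-subgeometries which meet $\Theta$ in one of their hyperplanes. If $[\Theta:B]=h$, the $q^{kh}$-subgeometry determined by a frame of $B$ is of this kind. The degree is the same whether it is computed in such a subgeometry or in $\PG(r,q^n)$. So the characterisation follows from the two theorems.

For the last assertion, let $U$ be the affine part of $V(B)$, constructed over $\F_{q^k}$ in the blocks $z_0,z_k,\ldots,z_{n-k}$. Its image $\sigma^j(U)$ lies in the blocks with index congruent to $j$ modulo $k$. Then $\Phi$ is the set of fixed points of $\sigma$ on $U\times\sigma(U)\times\cdots\times\sigma^{k-1}(U)$. The order of a product of affine varieties is the product of their orders.
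\end{proof}

A subgeometry of smaller dimension, not contained in $\Theta$, is handled by passing to its span. In particular, an external $q^k$-subline with $[\Theta:B]=h$ is represented by a product of $k$ conjugate normal rational curves of order $h$.

\appendix
\section{Appendix: On intersection numbers on normal surfaces}

Let $S$ be a normal projective surface over $K$, and let $\rho:S'\to S$ be a resolution. For a Weil divisor $D$, let $\rho^*D$ be the unique rational divisor which pushes forward to $D$ and is orthogonal to all exceptional curves. Mumford \cite{Mu} defined $D\cdot E=\rho^*D\cdot\rho^*E$; see also \cite[Examples 7.1.16 and 8.3.11]{Fu}. The following standard properties are used above.
\begin{itemize}
\item[(M1)] The pairing is symmetric, bilinear and invariant under linear equivalence. It is the usual one if either divisor is Cartier.
\item[(M2)] For effective divisors without common component it is the sum of positive local terms $(D\cdot E)_p$, one at each common point, which are additive in $D$ and $E$. If a curve $C$ is smooth at $p$, and $w$ is regular at $p$ and not identically zero on $C$, then $(\operatorname{div}w\cdot C)_p$ is the order of $w|_C$ at $p$.
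\item[(M3)] (Hodge index theorem, applied on $S'$.) The pairing is not positive definite on any two-dimensional space of real divisors. If $A^2>0$ and $A'$ is a non-zero effective divisor with $A\cdot A'=0$, then $A'^2<0$.
\end{itemize}
The following consequence is well known.

\begin{lemma}\label{lem:connected}
An effective divisor $D$ on $S$, such that $D^2>0$ and $D\cdot C\ge0$ for every curve $C$, is connected.
\end{lemma}
\begin{proof}
Suppose $D=A+A'$ with $A,A'$ non-zero, effective and disjoint. Then $A^2=A\cdot D\ge0$ and $A'^2=A'\cdot D\ge0$. Their sum is $D^2$, so one of them is positive. This contradicts (M3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ12} S.G. Barwick and W.-A. Jackson, Sublines and subplanes of $\PG(2,q^3)$ in the Bruck-Bose representation in $\PG(6,q)$, \emph{Finite Fields Appl.} 18 (2012), 93--107.

\bibitem{BJ19} S.G. Barwick and W.-A. Jackson, The exterior splash in $\PG(6,q)$: transversals, \emph{Innov. Incidence Geom.} 17 (2019), no.~1; arXiv:1409.6794.

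\bibitem{FSW} A. Fink, D.E. Speyer and A. Woo, A Gr\"obner basis for the graph of the reciprocal plane, arXiv:1703.05967.

\bibitem{Fu} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{HK} J. Huh and E. Katz, Log-concavity of characteristic polynomials and the Bergman fan of matroids, \emph{Math. Ann.} 354 (2012), 1103--1116.

\bibitem{Jo} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Birkh\"auser, 1983.

\bibitem{La} S. Lang, Algebraic groups over finite fields, \emph{Amer. J. Math.} 78 (1956), 555--563.

\bibitem{LZ} M. Lavrauw and C. Zanella, Subspaces intersecting each element of a regulus in one point, Andr\'e-Bruck-Bose representation and clubs, \emph{Electron. J. Combin.} 23 (2016), P1.37. Numbering as in arXiv:1409.1081.

\bibitem{Mu} D. Mumford, The topology of normal singularities of an algebraic surface and a criterion for simplicity, \emph{Publ. Math. IH\'ES} 9 (1961), 5--22.

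\bibitem{PS} N. Proudfoot and D. Speyer, A broken circuit ring, \emph{Beitr\"age Algebra Geom.} 47 (2006), 161--166. Numbering as in arXiv:math/0410069.

\bibitem{RSV} S. Rottey, J. Sheekey and G. Van de Voorde, Subgeometries in the Andr\'e/Bruck-Bose representation, \emph{Finite Fields Appl.} 35 (2015), 115--138. Numbering as in arXiv:1409.6123.

\end{thebibliography}

\end{document}
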